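\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stationary mean field games with rapidly growing couplings]{Classical solutions of stationary second order mean field games with rapidly growing couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

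\begin{abstract}
We study stationary second order Mean Field Games on a smooth bounded domain of $\R^d$, with Neumann conditions, a local coupling $f$ and the Hamiltonian $|\xi|^{q'}/q'$, where $q'=q/(q-1)$ and $q>2$. When $d$ is large compared with $q$, the known results on classical solutions require an upper bound on the growth of $f$. We prove that a lower bound suffices instead: there is $\alpha_*=\alpha_*(d,q)$ such that a classical solution exists whenever $mf'(m)\ge\alpha_* f(m)>0$ for large $m$. This covers all sufficiently high powers and exponential couplings. The result holds for every $q>2$ if $d\le31$, and in every dimension if $q\le4+2\sqrt2$. The data may be large, the domain need not be convex, and bounded non-monotone perturbations and several populations are allowed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the regularity of equilibria of the ergodic Mean Field Game (MFG) system of Lasry and Lions \cite{LL07},
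\begin{equation}\label{MFG}\tag{MFG}
\left\{
\begin{array}{rll}
-\Delta u+H(\nabla u)+\lambda&=f(x,m)&\text{in }\Om,\\[3pt]
-\Delta m-\diver\big(m\nabla H(\nabla u)\big)&=0&\text{in }\Om,\\[3pt]
\nabla u\cdot n=\big(\nabla m+m\nabla H(\nabla u)\big)\cdot n&=0&\text{on }\p\Om,\\[3pt]
\int_\Om m=1,\qquad m&>0&\text{in }\ov\Om.
\end{array}\right.
\end{equation}
Here $\Om\subset\R^d$ is a smooth bounded domain with outward normal $n$. The unknowns are the value function $u$, the density $m$ of the players and the ergodic constant $\lambda$. We work with the model Hamiltonians
\begin{equation}\label{H}
H(\xi)=H_\eta(\xi):=\frac1{q'}\big(\eta^2+|\xi|^2\big)^{q'/2},\qquad q'=\frac q{q-1},\quad \eta\in[0,1].
\end{equation}

Whether \eqref{MFG} has a classical solution for $f=m^\alpha+V(x)$, for all $\alpha>0$ and $q>1$, is a long-standing question; see the survey \cite[Section 3]{Gof26}. Couplings of arbitrary growth have been treated in two situations. If $q=2$, the Hopf--Cole transformation applies \cite{CLLP12}. If $q>d$, the energy estimate puts the drift $\nabla H(\nabla u)$ in a subcritical Lebesgue space. This is the setting of Cirant \cite{Cir16} and of the variational approach of M\'esz\'aros and Silva \cite{MS18}, which allows non-monotone couplings and for which the restriction $q>d$ is essential.

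Outside these cases, the results we know of bound the growth of $f$ from above. Smooth solutions were obtained for $\alpha<q/d$ in \cite{PV17} and for $\alpha<q/(d-q)$ in \cite{Cir16}; see also \cite{GPV14,Cir15}. Using the maximal regularity theory of \cite{CG21}, Goffi and Pediconi \cite{GP23} reached
\begin{equation}\label{GP}
\alpha<\frac{q}{d-2-q}\qquad\text{(any $\alpha>0$ if $d\le q+2$)}
\end{equation}
on convex domains. This is the best range recorded in \cite{Gof26}. Its endpoint is studied for $q<2$ in \cite{Kon26}. For fixed $q$, the range \eqref{GP} shrinks to the empty set as $d\to\infty$.

We approach the problem from the opposite end and show that rapid growth of the coupling produces regularity. Let $q>2$ and $d\ge3$ satisfy
\begin{equation}\label{D}\tag{D}
(q-2)^2(d-q-2)<4(q-1)(d+q-3).
\end{equation}
This holds in each of the following cases (see Remark \ref{rem:D}):
\[
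d\le31,\qquad\qquad q\le4+2\sqrt2,\qquad\qquad d\le q+10 .
\]
Our main result, Theorem \ref{main}, provides $\alpha_*=\alpha_*(d,q)$ such that \eqref{MFG} has a classical solution whenever $f=g(m)+V(x,m)$, with $V$ bounded and Lipschitz and
\[
m\,g'(m)\ge\alpha_*\,g(m)>0\qquad\text{for all large }m .
\]
No upper bound is placed on $g$. For instance, if $6/5\le q'<2$, then in every dimension there is a classical solution for $f=e^m+V(x)$, and for $f=m^\alpha+V(x)$ with any $\alpha\ge\alpha_*$. To our knowledge, these are the first such results for large data, non-quadratic $H$ and $d>q+2$.

The proof has two parts. The system is invariant under a scaling for which the quantity $r^{q-d}\int_{B_r}H(\nabla u)$ is critical. In the first part we show that this quantity is small at all small scales. A steep coupling acts almost like the density constraint of \cite{MS15,MS18}. In the limit of infinite steepness the value function belongs to a De Giorgi class and is bounded, which is subcritical information because $q>2$. The argument is by compactness, in the spirit of \cite{AL87}, and uses a local form of the Lasry--Lions monotonicity computation.

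Smallness of the drift does not by itself give a standard perturbative estimate, since a steep coupling amplifies small variations of $m$. The second part supplies an estimate whose constants are independent of the steepness. It comes from an identity with the weight $|x-x_0|^{-N}$, from which the coupling term cancels exactly. The identity is the sum of Bochner's formula, an entropy identity for $m$ of a kind used for forward-forward games \cite{GNS16}, and the stress-energy identity of the $q'$-Laplacian. Power weights in second order estimates go back to Cordes \cite{Cor56} and Koshelev \cite{Kos95}; see also \cite{Leo02}. The remaining critical terms are absorbed with the Fefferman--Phong inequality. The rotational symmetry of $H$ and condition \eqref{D} are used in this second part.

We do not settle the whole question. The number $\alpha_*$ is not explicit, and the exponents between \eqref{GP} and $\alpha_*$ are not covered. Neither are the case $q<2$ and the pairs $(d,q)$ violating \eqref{D}.

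Section \ref{prelim} contains the assumptions, some classical tools and the energy estimates. In Section \ref{core} we prove the two a priori estimates and deduce the existence theorem. Section \ref{multi} treats several populations. Two technical lemmas are proved in the appendix.

\section{Preliminary results}\label{prelim}

Throughout, $d\ge3$, the set $\Om\subset\R^d$ is bounded, open and connected with $C^\infty$ boundary, $q>2$ and $\g:=q'\in(1,2)$. The norm of $L^p(\Om)$ is $\|\cdot\|_p$. For $\eta\in(0,1]$ and a function $u$ we write
\[
W:=H_\eta(\nabla u),\qquad a:=(\eta^2+|\nabla u|^2)^{(\g-2)/2},\qquad b:=\nabla H_\eta(\nabla u)=a\nabla u .
\]
Directly from the definitions,
\begin{equation}\label{elem}
\begin{gathered}
|\nabla u|^\g\le\g W,\qquad |b|^q\le\g W,\qquad \g W-1\le b\cdot\nabla u=|b|^2/a\le\g W,\\
1/a\le1+\g W,\qquad |\nabla W|^2\le\g W\,a|D^2u|^2 .
\end{gathered}
\end{equation}
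Set $Y:=D^2u\nabla u\cdot\nabla u/(\eta^2+|\nabla u|^2)$ and $Q:=\operatorname{tr}\big(D^2H_\eta(\nabla u)(D^2u)^2\big)$. Since $D^2H_\eta(\nabla u)\ge(\g-1)aI$, we have
\begin{equation}\label{diff}
\begin{aligned}
\diver b&=a\big(\Delta u-(2-\g)Y\big),&\qquad |Y|&\le|D^2u|,\\
\Delta W&=Q+b\cdot\nabla\Delta u,& Q&\ge(\g-1)a|D^2u|^2 .
\end{aligned}
\end{equation}

Given $\alpha\ge2$, our assumption on the coupling is
\begin{equation}\label{A}\tag{A$_\alpha$}
\begin{array}{l}
f(x,z)=g(z)+V(x,z),\text{ where $V$ is bounded and Lipschitz on }\ov\Om\times[0,\infty),\\[2pt]
g\in C^1([0,\infty)),\text{ and }zg'(z)\ge\alpha g(z)>0\text{ for all }z\ge z_0,\text{ for some }z_0>0 .
\end{array}
\end{equation}
We redefine $g(z):=g(z_0)(z/z_0)^2$ on $[0,z_0]$ and put the difference into $V$. Then $g\ge0$ is piecewise $C^1$ and $g(z)/z^2$ is non-decreasing on $(0,\infty)$. Consequently $G(z):=z\int_0^zg(s)s^{-2}\,ds$ satisfies
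\begin{equation}\label{G}
0\le G\le g,\qquad zG'=g+G,\qquad G''=\frac{g'}z\ge\frac{2g}{z^2}\ge\frac{2g(z_0)}{z_0^2}.
\end{equation}

By a \emph{regular solution} we mean a solution of \eqref{MFG} with Hamiltonian $H_\eta$ and coupling $tf$, for some $\eta,t\in(0,1]$, such that $m\in C^2(\ov\Om)$, $u\in W^{3,p}(\Om)$ for all $p<\infty$, and $\min u=0$. When dealing with a regular solution, we write $g$ and $G$ for $tg$ and $tG$, and omit their argument $m$. We also set
\[
h:=tV(\cdot,m)-\lambda,\qquad \cD:=G''(m)|\nabla m|^2 .
\]
Thus $\Delta u=W-g-h$ in $\Om$, and $b\cdot n=\p_nm=0$ on $\p\Om$. Unless stated otherwise, $C$ denotes a constant depending on $d,q,\Om,f$, but not on $\eta$, $t$ or the solution. Numbered constants depend only on $d$ and $q$. By \eqref{G},
\begin{equation}\label{grads}
|\nabla G|^2\le2g\cD,\qquad |\nabla h|\le C(1+t|\nabla m|)\le C(1+\sqrt\cD).
\end{equation}

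We shall use three classical facts.

\smallskip
\noindent\emph{The Neumann function} (see e.g.\ the appendix of \cite{DRW12}). There is a kernel $\cN$ such that
\begin{equation}\label{green}
v(x)=\fint_\Om v-\int_\Om\cN(x,y)\Delta v(y)\,dy\qquad\text{if }v\in C^2(\ov\Om),\ \p_nv=0,
\end{equation}
with $|\cN|\le C|x-y|^{2-d}$ and $|\nabla_x\cN|+|\nabla_y\cN|\le C|x-y|^{1-d}$. After adding a constant, we may assume $\cN\ge0$.

\smallskip
\noindent\emph{Positivity.} A nonnegative weak solution of $-\Delta m-\diver(mb)=0$ with no-flux boundary condition and bounded drift is either zero or positive on $\ov\Om$. This follows from Harnack's inequality \cite{Tru73} and a reflection; see \cite[Appendix]{MS18}.

\smallskip
\noindent\emph{Reflection charts.} There is $r_\Om>0$ such that each $x_0\in\ov\Om$ admits a Lipschitz map $\Psi:B_{r_\Om}\to\ov\Om$, at most two-to-one, with $\Psi(0)=x_0$ and the following properties. The pulled-back metric $\fg$ satisfies $\fg(0)=I$, $\frac12I\le\fg\le2I$ and $|D\fg|\le C$. Moreover $\Om\cap B_\rho(x_0)\subset\Psi(B_{2\rho})$ for $2\rho\le r_\Om$. Far from $\p\Om$ one takes a translation. Near $\p\Om$ one takes $(y',y_d)\mapsto\sigma(y')-|y_d|\,n(\sigma(y'))$, where $\sigma$ parametrizes $\p\Om$, composed with an affine map. Because of the Neumann conditions, a regular solution pulls back to a pair of $W^{2,\infty}$ functions which solves the same equations with the operators of the metric $\fg$.

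\begin{lemma}\label{energy}
Assume \eqref{A}. Every regular solution satisfies
\[
|\lambda|+\|h\|_\infty+\int_\Om(W+mW+g+u)\le C .
\]
\end{lemma}

\begin{proof}
Let $\bar m:=1/|\Om|$. Test the first equation with $m$ and the second with $u$, and then integrate the first one. This gives
\[
\lambda=\int_\Om m\,(b\cdot\nabla u-W+g+tV)=\bar m\int_\Om(g+tV-W).
\]
By \eqref{elem} it follows that
\[
\bar m\int_\Om W+(\g-1)\int_\Om mW+\int_\Om(m-\bar m)g\le1+2\|V\|_\infty .
\]
Since $(m-\bar m)g\ge\bar mg-2\bar m\,g(2\bar m)$, all the bounds follow except the one on $u$.

The function $w:=e^{-u}\le1$ satisfies $\Delta w=w(|\nabla u|^2-W+g+h)\ge-Cw$, because $\g<2$. At a minimum point $x_0$ of $u$, formula \eqref{green} gives
\[
1=w(x_0)\le C\int_\Om|x_0-y|^{2-d}w(y)\,dy\le C\|w\|_d\le C\|w\|_1^{1/d}.
\]
Hence $|\{u\le C\}|\ge1/C$ for $C$ large enough. As $\|\nabla u\|_1\le C$, Poincar\'e's inequality yields $\int_\Om u\le C$.
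\end{proof}

\section{A priori estimates and existence}\label{core}

\subsection{Smallness of the drift at small scales}

We begin with a local statement in normalized variables. In it, gradients, norms, Laplacians and integrals refer to a Lipschitz metric $\fg$ on the Euclidean ball $B_1$. We set
\[
\Phi(\rho):=\rho^q\fint_{B_\rho}W+\rho^{q-\g}\Big(\fint_{B_\rho}u\Big)^\g .
\]

\begin{lemma}\label{decay}
For every $\delta>0$ there are $\theta\in(0,1/32]$ and $\alpha_0\ge2$, depending only on $d,q,\delta$, with the following property. Let $\alpha\ge\alpha_0$, $\e\in(0,1]$, $\eta\in(0,1/\alpha]$ and $\|\fg-I\|_{W^{1,\infty}(B_1)}\le1/\alpha$. Let $u,m\in W^{2,\infty}(B_1)$ be nonnegative and solve
\begin{equation}\label{local}
-\e\Delta u+W=F+h,\qquad \e\Delta m+\diver(mb)=0\qquad\text{in }B_1,
\end{equation}
where
\begin{equation}\label{steep}
|h|\le\frac1\alpha,\qquad F\ge0,\qquad (1-m)F\le\frac1\alpha,\qquad F\ge m^\alpha\ \text{ on }\{m\ge1\}.
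\end{equation}
If $\Phi(1)\le1$, then $\Phi(\rho)\le\delta$ for all $\rho\in[\theta^2,\theta]$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $d$ and $q$. Consider any sequence of such solutions with $\alpha\to\infty$; we omit its index. We claim that, along a subsequence,
\begin{equation}\label{claim}
\limsup\Phi(\rho)\le C\rho^{q-\g}\qquad\text{for all }\rho\in(0,1/16].
\end{equation}
The claim implies the lemma. Indeed, $\Phi(\rho')\le C\Phi(\rho)$ if $\rho/4\le\rho'\le\rho$. So, along any convergent sequence of radii in $[\theta^2,\theta]$, the upper limit of $\Phi$ is at most $C\theta^{q-\g}$. Since $q>\g$, we may fix $\theta$ with $C\theta^{q-\g}<\delta$. Then no sequence of counterexamples with $\alpha\to\infty$ can exist.

\smallskip
\noindent\emph{Step 1: compactness.} The functions $u$ are bounded in $W^{1,\g}(B_1)$ and the drifts $b$ in $L^q(B_1)$. Along a subsequence, $\e\to\e_\infty\in[0,1]$ and $u\to u_\infty$ weakly in $W^{1,\g}$, almost everywhere, and strongly in $L^{p_0}$ for some $p_0>\g$. Testing the first equation with a cut-off function gives $\int_{B_{3/4}}F\le C$. By \eqref{steep},
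\[
\int_{B_{3/4}\cap\{m>1+\tau\}}m^p\le C(1+\tau)^{p-\alpha}\qquad\text{for }\tau>0,\ p\le\alpha .
\]
Therefore
\begin{equation}\label{mle1}
(m-1)_+\to0\quad\text{in }L^p(B_{3/4})\text{ for every }p<\infty .
\end{equation}
As $q>2$, the product $mb$ is bounded in $L^2(B_{3/4})$. Testing the second equation with $\e\chi^2m$, where $\chi$ is a cut-off function, shows that $\e\nabla m$ is bounded in $L^2(B_{1/2})$.

\smallskip
\noindent\emph{Step 2: a Caccioppoli inequality.} We prove that, for $k\ge0$, $0<\rho<\rho'\le1/2$ and $\ell:=\rho'-\rho$,
\begin{equation}\label{cacc}
\limsup\int_{B_\rho}W\one_{\{u\ge k\}}\le C\int_{B_{\rho'}}\left(\frac{(u_\infty-k)_+^\g}{\ell^\g}+\frac{\e_\infty^q}{\ell^q}\one_{\{u_\infty\ge k\}}\right).
\end{equation}
Let $\zeta:=\chi^{2q}$, where $\chi\in C_c^\infty(B_{\rho'})$, $0\le\chi\le1$, $\chi=1$ on $B_\rho$ and $\ell|D\chi|+\ell^2|D^2\chi|\le C$. For Lipschitz $\varphi$ define
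\begin{align}
\cR(\varphi)&:=\int\varphi\,\big[mb\cdot\nabla\zeta+\e(1-m)\Delta\zeta\big]+2\e\int(1-m)\nabla\varphi\cdot\nabla\zeta\label{R1}\\
&\phantom{:}=\int\varphi\,\big[(2\e\nabla m+mb)\cdot\nabla\zeta-\e(1-m)\Delta\zeta\big].\label{R2}
\end{align}
Let $v$ be smooth. Test the second equation of \eqref{local} with $\zeta(u-v)$, write $\nabla m=-\nabla(1-m)$ and integrate by parts. We obtain
\[
\int\zeta\,\big[(1-m)\e\Delta(u-v)+mb\cdot\nabla(u-v)\big]=-\cR(u-v).
\]
Now $\e\Delta u=W-F-h$, and $b\cdot\nabla(u-v)\ge W-H_\eta(\nabla v)$ by convexity. Hence
\begin{equation}\label{minty}
\int\zeta W\le\int\zeta(1-m)(F+h)+\int\zeta\,\big[(1-m)\e\Delta v+mH_\eta(\nabla v)\big]-\cR(u-v).
\end{equation}

We apply this with a regularized truncation of $u$. Let $\varrho_s$ be a standard Euclidean mollifier with $s<1/4$, and set
\[
w:=\min\{u,k\},\qquad v:=w*\varrho_s,\qquad S:=(W\one_{\{u<k\}})*\varrho_s .
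\]
Below, $o(1)$ tends to zero along the sequence while $k$, $\zeta$ and $s$ stay fixed. Since $0\le w\le k$, the first and second derivatives of $v$ are bounded on $B_{1/2}$ in terms of $k$ and $s$. Kato's inequality gives, in the sense of distributions,
\[
\e\Delta w\le\one_{\{u<k\}}\,\e\Delta u\le W\one_{\{u<k\}}+1/\alpha .
\]
We convolve this inequality with $\varrho_s$, and apply Jensen's inequality to $Dv=Dw*\varrho_s$. Since $\fg\to I$ in $W^{1,\infty}$, $\eta\to0$ and $w$ is bounded in $W^{1,\g}$, we get
\[
\e\Delta v\le S+o(1),\qquad H_\eta(\nabla v)\le S+o(1)\qquad\text{uniformly on }B_{1/2}.
\]
Where $m\le1$, the bracket in \eqref{minty} is a convex combination of these two quantities. Where $m>1$, it equals $H_\eta(\nabla v)+(m-1)(H_\eta(\nabla v)-\e\Delta v)$. So by \eqref{steep} and \eqref{mle1},
\[
\int\zeta W\le\int\zeta S-\cR(u-v)+o(1).
\]
Moreover $\int\zeta S\le\int\zeta W\one_{\{u<k\}}+C_\zeta s+o(1)$.

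Write $u-v=(u-k)_++(w-v)$. On $B_{1/2}$ we have $|w-v|\le k$ and $\|w-v\|_{L^\g}\le Cs$, so $\|w-v\|_{L^2}\le C_ks^{\g/2}$. By Step 1 the bracket in \eqref{R2} is bounded in $L^2$. Therefore
\begin{equation}\label{almost}
\int\zeta W\one_{\{u\ge k\}}\le\big|\cR((u-k)_+)\big|+C_{k,\zeta}\,s^{\g/2}+o(1).
\end{equation}
On the other hand, \eqref{R1}, the first two inequalities in \eqref{elem} and Young's inequality with exponents $\g$ and $q$ give
\[
\big|\cR((u-k)_+)\big|\le\frac12\int\zeta W\one_{\{u\ge k\}}+C\int_{B_{\rho'}}(1+m)^q\left(\frac{(u-k)_+^\g}{\ell^\g}+\frac{\e^q}{\ell^q}\one_{\{u\ge k\}}\right).
\]
Insert this in \eqref{almost}, pass to the limit using Step 1, and then let $s\to0$. This proves \eqref{cacc}.

\smallskip
\noindent\emph{Step 3: $u_\infty$ is bounded.} By weak lower semicontinuity, the right-hand side of \eqref{cacc} also bounds $\frac1\g\int_{B_\rho}|D(u_\infty-k)_+|^\g$. We run De Giorgi's iteration. For $K\ge1$ put
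\[
k_i:=K(1-2^{-i}),\qquad \rho_i:=\tfrac14+2^{-i-2},\qquad y_i:=\int_{B_{\rho_i}}(u_\infty-k_i)_+^\g .
\]
The set $A_i:=B_{\rho_i}\cap\{u_\infty\ge k_{i+1}\}$ has measure at most $(2^{i+1}/K)^\g y_i$. The inequalities of H\"older and Sobolev give
\[
y_{i+1}\le C2^{qi}(y_i+|A_i|)\,|A_i|^{\g/d}\le C^{i+1}K^{-\g^2/d}\,y_i^{1+\g/d}.
\]
Since $y_0\le C$, we have $y_i\to0$ for a large $K=K(d,q)$. Thus $u_\infty\le K$ in $B_{1/4}$.

\smallskip
\noindent\emph{Step 4: proof of \eqref{claim}.} Let $\rho\le1/16$. By Step 3 it remains to show that
\begin{equation}\label{goal}
\limsup\fint_{B_\rho}W\le C\rho^{-\g}.
\end{equation}
Taking $k=0$ and $\rho'=2\rho$ in \eqref{cacc} bounds the left-hand side by $C\rho^{-\g}+C(\e_\infty/\rho)^q$. This proves \eqref{goal} if $\e_\infty\le\rho^{2-\g}$.

Suppose now that $\e_\infty>\rho^{2-\g}$. Take $k=K+1$ and $w=\min\{u,k\}$. By \eqref{cacc}, $\int_{B_{1/8}}W\one_{\{u\ge k\}}\to0$. Test the inequality $-\e\Delta u+W\ge-1$ with $\chi^2(k-w)$, where $\chi$ is a cut-off function between $B_\rho$ and $B_{2\rho}$. This gives
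\[
\e\int\chi^2|\nabla w|^2\le2\e k\int\chi|\nabla\chi||\nabla w|+k\int\chi^2\big(|\nabla w|^\g+2\big).
\]
Since $\g<2$, Young's inequality yields, far enough along the sequence,
\[
\fint_{B_\rho}|\nabla w|^2\le C\big(\rho^{-2}+\e^{-2/(2-\g)}\big)\le C\rho^{-2}.
\]
Hence $\fint_{B_\rho}W\one_{\{u<k\}}\le C\rho^{-\g}$, and \eqref{goal} follows.
\end{proof}

\begin{proposition}\label{morrey}
For every $\delta>0$ there is $\alpha_1=\alpha_1(d,q,\delta)\ge2$ with the following property. If \eqref{A} holds with $\alpha\ge\alpha_1$, then there is $r_1>0$, depending only on $d,q,\delta,\Om,f$, such that every regular solution satisfies
\begin{equation}\label{small}
\rho^{q-d}\int_{\Om\cap B_\rho(x_0)}W\le\delta\qquad\text{for all }x_0\in\ov\Om,\ 0<\rho\le r_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta'\in(0,1/2]$, let $\theta$ and $\alpha_0$ be given by Lemma \ref{decay} for $\delta'$, and assume $\alpha\ge\alpha_0$. We work in the reflection chart at $x_0$ and define $\Phi$ there. Choose $r_0\le r_\Om$ so small that
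\[
\|\fg(r\,\cdot)-I\|_{W^{1,\infty}(B_1)}+r^{q-1}+\big(\|h\|_\infty+g(z_0)\big)r^q\le1/\alpha_0\qquad\text{for }r\le r_0 .
\]
By Lemma \ref{energy}, $r_0$ can be chosen independently of $x_0$ and of the solution, and $\Phi(r_0)\le C$.

Given $r\le r_0$, let $\Lambda:=r^{-q}(\Phi(r)+1)$ and define $M>z_0$ by $g(M)=\Lambda$. The functions
\[
\hat u(y):=\frac{u(ry)}{r\Lambda^{1/\g}},\qquad \hat m(y):=\frac{m(ry)}M
\]
solve \eqref{local} for the metric $\fg(r\,\cdot)$, with
\[
\e=\frac1{r\Lambda^{1/q}}\le1,\qquad \hat\eta=\frac\eta{\Lambda^{1/\g}}\le r^{q-1},\qquad F=\frac{g(M\hat m)}{g(M)},\qquad \hat h=\frac{h(r\,\cdot)}\Lambda .
\]
The function $g(z)/z^{\alpha_0}$ is non-decreasing on $[z_0,\infty)$. So $F\ge\hat m^{\alpha_0}$ where $\hat m\ge1$, and $F\le\hat m^{\alpha_0}$ where $z_0/M\le\hat m\le1$. Where $\hat m\le z_0/M$ we have $F\le g(z_0)r^q\le1/\alpha_0$. Since $(1-z)z^{\alpha_0}\le1/\alpha_0$ on $[0,1]$, condition \eqref{steep} holds with $\alpha_0$ in place of $\alpha$. Finally, $\hat\Phi(\rho)=\Phi(\rho r)/(\Phi(r)+1)$. Lemma \ref{decay} therefore gives
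\[
\Phi(\rho r)\le\delta'\big(\Phi(r)+1\big)\qquad\text{for }r\le r_0,\ \rho\in[\theta^2,\theta].
\]
By iteration, $\Phi(\theta^jr_0)\le2^{-j}\Phi(r_0)+1$. This is at most $2$ for $j\ge j_0$, with $j_0$ independent of $x_0$ and of the solution. Hence $\Phi(\rho)\le3\delta'$ for all $\rho\le\theta^{j_0+1}r_0$. The left-hand side of \eqref{small} is at most $C_0\Phi(2\rho)$, so it suffices to take $\delta'\le\delta/(3C_0)$.
\end{proof}

\subsection{A weighted estimate}

The next identity is the key to the second part of the proof. The function $g$ enters it only through the nonnegative quantities $\cD$ and $G$.

\begin{lemma}\label{identity}
Let $\zeta\in W^{2,1}(\Om)$ be smooth near $\p\Om$. Every regular solution satisfies
\begin{equation}\label{id}
\begin{aligned}
&\int_\Om\Big[\zeta(Q+\cD)-(2W+G)\Delta\zeta+a\,D^2\zeta\nabla u\cdot\nabla u-(2-\g)\,Y\,b\cdot\nabla\zeta\Big]\\
&\qquad=\int_\Om\Big[\zeta\,b\cdot\nabla(h-W)+(h-W-G)\,b\cdot\nabla\zeta\Big]+\int_{\p\Om}\big[\zeta\,\p_nW-(2W+G)\,\p_n\zeta\big].
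\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may assume that $\zeta$ is smooth. Multiply $\Delta W=Q+b\cdot\nabla(W-g-h)$ by $\zeta$ and use Green's formula:
\begin{equation}\label{ida}
\int_\Om(\zeta Q-W\Delta\zeta)=\int_\Om\zeta\,b\cdot\nabla(g+h-W)+\int_{\p\Om}(\zeta\,\p_nW-W\p_n\zeta).
\end{equation}
Next test the equation for $m$ with $\zeta G'(m)$. Since $mG''=g'$ and $mG'=g+G$,
\begin{equation}\label{idb}
\int_\Om(\zeta\cD-G\Delta\zeta)=-\int_\Om\zeta\,b\cdot\nabla g-\int_\Om(g+G)\,b\cdot\nabla\zeta-\int_{\p\Om}G\,\p_n\zeta .
\end{equation}
Finally, $b\cdot n=0$ and $D^2u\,b=\nabla W$ imply
\[
\int_\Om(\diver b)\,\nabla u\cdot\nabla\zeta=-\int_\Om\nabla W\cdot\nabla\zeta-\int_\Om a\,D^2\zeta\nabla u\cdot\nabla u .
\]
By \eqref{diff}, the integrand on the left equals $(W-g-h-(2-\g)Y)\,b\cdot\nabla\zeta$. Integrating by parts once more,
\begin{equation}\label{idc}
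\begin{aligned}
&\int_\Om\big[a\,D^2\zeta\nabla u\cdot\nabla u-W\Delta\zeta-(2-\g)\,Y\,b\cdot\nabla\zeta\big]\\
&\qquad=\int_\Om(g+h-W)\,b\cdot\nabla\zeta-\int_{\p\Om}W\p_n\zeta .
\end{aligned}
\end{equation}
In the sum of \eqref{ida}, \eqref{idb} and \eqref{idc}, the terms $\zeta\,b\cdot\nabla g$ and $g\,b\cdot\nabla\zeta$ cancel, and \eqref{id} remains.
\end{proof}

\begin{proposition}\label{epsreg}
Assume \eqref{D}. There is $\delta_*=\delta_*(d,q)>0$ with the following property. If \eqref{A} holds with some $\alpha\ge2$, and a regular solution satisfies \eqref{small} with $\delta=\delta_*$ and some $r_1>0$, then
\[
\|m\|_\infty+\|\nabla u\|_\infty\le C,
\]
where $C$ depends only on $d,q,\Om,f$ and $r_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: coercivity.} We choose $\kappa=\kappa(d,q)$ with $\g/2<\kappa<\min\{q,d-2\}$ such that $N:=d-2-\kappa>0$ satisfies
\begin{equation}\label{kappa}
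(2-\g)^2N<4(\g-1)\big(N+1+2\kappa/\g\big).
\end{equation}
If $d-2\le q$, any $\kappa$ close to $d-2$ will do. If $d-2>q$, inequality \eqref{kappa} at $\kappa=q$ is exactly \eqref{D}, and we take $\kappa$ close to $q$.

Consider $\zeta=r^{-N}$, where $r=|x-x_1|$ and $x_1\notin\p\Om$. It is admissible in Lemma \ref{identity} because $N+2<d$. With $u_r:=\nabla u\cdot(x-x_1)/r$ we have
\[
\Delta\zeta=-\frac{N\kappa\,\zeta}{r^2},\qquad b\cdot\nabla\zeta=-\frac{Nau_r\,\zeta}r,\qquad D^2\zeta\nabla u\cdot\nabla u=\frac{N\zeta}{r^2}\big((N+2)u_r^2-|\nabla u|^2\big).
\]
Put $X:=\sqrt a\,|D^2u|$, $Z:=\sqrt a\,|u_r|/r$ and $T:=W/r^2$. By \eqref{elem} and \eqref{diff}, the integrand on the left of \eqref{id}, divided by $\zeta$, is at least
\[
\cD+\frac{N\kappa\,G}{r^2}+(\g-1)X^2-(2-\g)NXZ+N(N+2)Z^2+N(2\kappa-\g)T .
\]
Now $2\kappa>\g$ and $T\ge Z^2/\g$. Also, by \eqref{kappa}, the quadratic form
\[
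(\g-1)X^2-(2-\g)NXZ+N\big(N+1+2\kappa/\g\big)Z^2
\]
is positive definite. Hence, for some $c_1>0$, the integrand on the left of \eqref{id} is at least
\begin{equation}\label{coerc}
c_1\,\zeta\left(a|D^2u|^2+\cD+\frac{W+G}{r^2}\right).
\end{equation}

\smallskip
\noindent\emph{Step 2: the error terms.} Fix $x_0\in\Om$. Lemma \ref{weight} provides a weight $\zeta=\sum_i\zeta_i$, with $\zeta_i=r_i^{-N}$, where the $r_i$ are the distances to one or two poles. One pole is $x_0$, and $|\p_n\zeta|\le C\zeta$ on $\p\Om$. Let
\[
\cI:=\sum_i\int_\Om\zeta_i\left(a|D^2u|^2+\cD+\frac{W+G}{r_i^2}\right),
\]
which is finite. Differentiating $\p_nu=0$ along the boundary shows that $|\p_nW|\le Ca|\nabla u|^2\le CW$ on $\p\Om$. So \eqref{id} and \eqref{coerc} give $c_1\cI\le I_1+I_2+I_3$, where
\begin{gather*}
I_1:=\sum_i\int_\Om\zeta_i|b|\Big(|\nabla W|+N\frac{W+G}{r_i}\Big),\qquad I_2:=\sum_i\int_\Om\zeta_i|b|\Big(|\nabla h|+N\frac{|h|}{r_i}\Big),\\
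I_3:=C\int_{\p\Om}\zeta\,(W+G).
\end{gather*}
The first equation of the system and Lemma \ref{energy} yield
\begin{equation}\label{gbound}
G\le g\le\sqrt d\,|D^2u|+W+C .
\end{equation}
We also use $|b|+|b|^2\le C(1+W)$, which holds since $q>2$.

By \eqref{elem} and Young's inequality, $I_1\le\frac{c_1}8\cI+C_2\int_\Om\zeta|b|^2(W+G)$. We bound $G$ by \eqref{gbound}. Since $|b|^4/a\le\g|b|^2W$, we have $C_2\sqrt d\,|b|^2|D^2u|\le\frac{c_1}8a|D^2u|^2+C_3|b|^2W$. Hence
\[
I_1\le\frac{c_1}4\cI+C_4\int_\Om\zeta|b|^2W+C\int_\Om\zeta(1+W).
\]
By \eqref{grads} and $\int_\Om\zeta_ir_i^{-2}\le C$,
\begin{equation}\label{I2}
I_2\le\frac{c_1}8\cI+C\int_\Om\zeta(1+W)+C .
\end{equation}
For $I_3$, apply the trace inequality in $W^{1,1}(\Om)$ to $\zeta_i(W+G)$, and use \eqref{elem} and \eqref{grads}:
\[
I_3\le C\sum_i\int_\Om\zeta_i\Big(\sqrt{aW}\,|D^2u|+\sqrt{g\cD}+\frac{W+G}{r_i}\Big)\le\frac{c_1}{16}\cI+C\int_\Om\zeta(W+g).
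\]
By \eqref{gbound} and $1/a\le1+\g W$, this gives $I_3\le\frac{c_1}8\cI+C\int_\Om\zeta(1+W)$. Altogether,
\begin{equation}\label{key}
\frac{c_1}2\cI\le C_4\int_\Om\zeta|b|^2W+C\int_\Om\zeta W+C .
\end{equation}
Note that $c_1$ and $C_4$ do not depend on $f$ or $\Om$.

\smallskip
\noindent\emph{Step 3: absorption.} By \eqref{elem}, the function $\varphi_i:=\sqrt{\zeta_iW}\in H^1(\Om)$ satisfies
\[
|\nabla\varphi_i|^2\le\zeta_i\big(a|D^2u|^2+N^2W/r_i^2\big).
\]
Since $|b|^q\le\g W$, hypothesis \eqref{small} and Lemma \ref{FP} give
\[
\int_\Om\zeta|b|^2W\le C_5\,\delta_*^{2/q}\,\cI+C\int_\Om\zeta W .
\]
We fix $\delta_*$ by $C_4C_5\delta_*^{2/q}=c_1/4$. Then \eqref{key} becomes $\cI\le C\int_\Om\zeta W+C$. Finally, $C\zeta_i\le\frac12\zeta_ir_i^{-2}+C'$ and $\int_\Om W\le C$, so $\cI\le C$. In particular
\begin{equation}\label{subcrit}
\sup_{x_0\in\Om}\int_\Om\frac{W(x)}{|x-x_0|^{d-\kappa}}\,dx\le C .
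\end{equation}

\smallskip
\noindent\emph{Step 4: uniform bounds.} By \eqref{subcrit} and H\"older's inequality,
\begin{equation}\label{kato}
\sup_{x\in\Om}\int_{\Om\cap B_\rho(x)}\frac{|b(y)|}{|x-y|^{d-1}}\,dy\le C\rho^{1-\kappa/q},
\end{equation}
and the exponent is positive. Formula \eqref{green} gives $m(x)=|\Om|^{-1}-\int_\Om\nabla_y\cN(x,y)\cdot(mb)(y)\,dy$. Splitting the integral at distance $\rho$ from $x$,
\[
\|m\|_\infty\le C+C\rho^{1-\kappa/q}\|m\|_\infty+C\rho^{1-d}\int_\Om m|b| .
\]
The last integral is bounded by Lemma \ref{energy}. Fixing $\rho$ small, we get $\|m\|_\infty\le C$.

It follows that $|\Delta u|\le C+W\le C+|b||\nabla u|$ and $\|\Delta u\|_1\le C$. Differentiating \eqref{green} for $u$ and splitting in the same way,
\[
\|\nabla u\|_\infty\le C+C\rho^{1-\kappa/q}\|\nabla u\|_\infty+C\rho^{1-d}.
\]
This bounds $\|\nabla u\|_\infty$.
\end{proof}

\subsection{Existence of solutions of the Mean Field Game system}

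\begin{theorem}\label{main}
Let $d\ge3$ and $q>2$ satisfy \eqref{D}. There is $\alpha_*=\alpha_*(d,q)\ge2$ with the following property. Let $\Om\subset\R^d$ be any smooth bounded domain, let $H$ be given by \eqref{H} with $\eta\in[0,1]$, and let $f$ satisfy \eqref{A} with $\alpha\ge\alpha_*$. Then \eqref{MFG} has a solution $(u,m,\lambda)$ with
\[
u\in C^{2,\beta}(\ov\Om)\ \text{ for all }\beta\in(0,1),\qquad m\in C^{1,q'-1}(\ov\Om),\qquad m>0\ \text{ on }\ov\Om .
\]
Moreover:
\begin{itemize}
\item[(i)] If $\eta>0$, then $m\in C^{2,\beta}(\ov\Om)$ for all $\beta\in(0,1)$. If in addition $f$ is smooth on $\ov\Om\times(0,\infty)$, then $u,m\in C^\infty(\ov\Om)$. If $\eta=0$, the drift is only H\"older continuous and the equation for $m$ is understood weakly.
\item[(ii)] If $f(x,\cdot)$ is non-decreasing for all $x$, the solution is unique in this class, up to adding a constant to $u$.
\end{itemize}
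\end{theorem}

\begin{proof}
Set $\alpha_*:=\alpha_1(d,q,\delta_*)$. By Propositions \ref{morrey} and \ref{epsreg}, all regular solutions satisfy
\begin{equation}\label{apriori}
|\lambda|+\|m\|_\infty+\|\nabla u\|_\infty\le C,
\end{equation}
uniformly in $\eta,t\in(0,1]$.

\smallskip
\noindent\emph{Step 1: the case $\eta>0$.} For $t\in[0,1]$ and $(v,\mu)\in C^1(\ov\Om)\times C(\ov\Om)$, put $P:=f(\cdot,\mu_+)-H_\eta(\nabla v)$. Let $T_t(v,\mu):=(u,m)$ be the solution of the two Neumann problems
\begin{gather*}
-\Delta u=t\Big(P-\fint_\Om P\Big),\qquad \p_nu=0,\qquad \int_\Om u=0,\\
\int_\Om\big(\nabla m+t\mu_+\nabla H_\eta(\nabla v)\big)\cdot\nabla\varphi=0\quad\text{for all }\varphi\in H^1(\Om),\qquad \int_\Om m=1 .
\end{gather*}
By $L^p$ theory, $(u,m)\in W^{2,p}\times W^{1,p}$ for all $p<\infty$, and $(t,v,\mu)\mapsto T_t(v,\mu)$ is continuous and compact. The map $T_0$ is constant. By the Leray--Schauder theorem \cite[Theorem 11.6]{GT}, $T_1$ has a fixed point provided that the fixed points of all the $T_t$ form a bounded set.

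Let $(u,m)$ be a fixed point of $T_t$ with $t>0$. Taking $\varphi=m_-$ gives $\nabla m_-=0$. As $\int_\Om m=1$, we get $m\ge0$, and then $m>0$ on $\ov\Om$. Elliptic regularity gives in turn $u\in C^{2,\beta}$, $m\in C^{2,\beta}$ and $u\in W^{3,p}$. With $\lambda:=t\fint_\Om P$,
\[
-\Delta u+tW+\lambda=tf(\cdot,m),\qquad \Delta m+\diver(m\,tb)=0 .
\]
Therefore $\big(t^{q-1}(u-\min u),\,m,\,t^{q-1}\lambda\big)$ is a regular solution with parameters $t^{q-1}\eta$ and $t^q$, and its drift is $tb$. By \eqref{apriori}, $\|m\|_\infty+\|tb\|_\infty\le C$.

As in Lemma \ref{energy},
\[
\lambda=t\int_\Om m\,(b\cdot\nabla u-W+f)\ge-C\qquad\text{and}\qquad \lambda|\Om|=t\int_\Om(f-W).
\]
Hence $|\lambda|+t\int_\Om W\le C$. Thus $\|\Delta u\|_1\le C$ and $|\Delta u|\le C(1+|\nabla u|)$. The argument of Step 4 in the proof of Proposition \ref{epsreg} now gives $\|\nabla u\|_\infty\le C$. So the fixed points are bounded, and \eqref{MFG} has a solution. For smooth $f$, Schauder theory gives $u,m\in C^\infty(\ov\Om)$.

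\smallskip
\noindent\emph{Step 2: the case $\eta=0$.} By \eqref{apriori}, the solutions just found are bounded in $W^{2,p}\times W^{1,p}\times\R$ for every $p<\infty$, uniformly in $\eta$. Along a sequence $\eta\to0$ they converge in $C^1\times C\times\R$ to a weak solution for $H_0$. Its density is nonnegative and has mass one, so it is positive. Schauder theory gives $u\in C^{2,\beta}(\ov\Om)$. Then $b\in C^{0,\g-1}(\ov\Om)$, and therefore $m\in C^{1,\g-1}(\ov\Om)$.

\smallskip
\noindent\emph{Step 3: uniqueness.} We use the argument of \cite{LL07}. For two solutions, test the difference of the first equations with $m_1-m_2$, and the difference of the second equations with $u_1-u_2$. This gives
\[
\int_\Om\big(f(\cdot,m_1)-f(\cdot,m_2)\big)(m_1-m_2)+\sum_{i\ne j}\int_\Om m_i\big(W_j-W_i-b_i\cdot\nabla(u_j-u_i)\big)=0 .
\]
As $H$ is strictly convex and $m_i>0$, we get $\nabla u_1=\nabla u_2$. Let $c:=\min_{\ov\Om}m_1/m_2$. Then $m_1-cm_2$ is a nonnegative solution of the second equation which vanishes somewhere, so it is zero. The mass constraint gives $m_1=m_2$, and then $\lambda_1=\lambda_2$.
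\end{proof}

\begin{remark}
The couplings $g(z)=e^z$, $e^{z^2}$ and $e^{e^z}$ satisfy \eqref{A} for every $\alpha$, so Theorem \ref{main} applies to them without reference to the value of $\alpha_*$. The theorem also covers the non-monotone couplings $g(z)=z^\alpha-Az^\sigma$ with $\alpha\ge\alpha_*$, $1\le\sigma<\alpha$ and any $A>0$.
\end{remark}

\begin{remark}\label{rem:D}
Condition \eqref{D} is clear if $d\le q+2$. If $d>q+2$, we rewrite it as
\[
(d-q-2)(q^2-8q+8)<8q^2-12q+4 .
\]
It holds when $q^2-8q+8\le0$, that is, when $q\le4+2\sqrt2$. For larger $q$ the left-hand side increases with $d$. At $d=q+10$ the inequality reads $52q>60$. At $d=31$ it reads $(q-14)^2(q-1)+4(q-8)>0$. Both hold for all $q>2$.
\end{remark}

\section{An application to multipopulation systems}\label{multi}

The estimates use neither monotonicity nor a variational structure. They therefore apply to systems with $J$ populations, as considered in \cite{Cir15,MS18}:
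\begin{equation}\label{MFGJ}\tag{MFG$_J$}
\left\{
\begin{array}{rll}
-\Delta u_j+H(\nabla u_j)+\lambda_j&=g_j(m_j)+V_j(x,m_1,\dots,m_J)&\text{in }\Om,\\[3pt]
-\Delta m_j-\diver\big(m_j\nabla H(\nabla u_j)\big)&=0&\text{in }\Om,
\end{array}\right.
\end{equation}
for $j=1,\dots,J$, with the boundary, mass and positivity conditions of \eqref{MFG} for each $j$.

\begin{proposition}
Let $d,q,\Om,H$ and $\alpha_*$ be as in Theorem \ref{main}. Suppose that each $g_j$ satisfies the condition on $g$ in \eqref{A} with $\alpha\ge\alpha_*$, and that each $V_j$ is bounded and Lipschitz on $\ov\Om\times[0,\infty)^J$. Then \eqref{MFGJ} has a solution with the regularity stated in Theorem \ref{main}.
\end{proposition}

\begin{proof}
Lemma \ref{energy} and Proposition \ref{morrey} use only the boundedness of $V$, so they hold for each population. In Proposition \ref{epsreg}, the function $h$ is differentiated only in the term $I_2$. Now $|\nabla h_j|\le C\big(1+\sum_l\sqrt{\cD_l}\big)$. By Young's inequality, \eqref{I2} holds for population $j$ with $\frac1J\sum_l\cI_l$ in place of $\cI$. Summing over $j$, we obtain \eqref{key} for $\sum_j\cI_j$, with the same constants $c_1$ and $C_4$. Steps 3 and 4 then give \eqref{apriori} for every population. Steps 1 and 2 of the proof of Theorem \ref{main} apply in the product of $J$ copies of $C^1(\ov\Om)\times C(\ov\Om)$.
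\end{proof}

\appendix
\section{}

We prove the two lemmas used in Proposition \ref{epsreg}. The first localizes the Fefferman--Phong inequality \cite{Fef83,CF90}. This inequality states that, for $d\ge3$, $1<s\le d/2$, measurable $U\ge0$ and $\varphi\in H^1(\R^d)$,
\begin{equation}\label{FPRd}
\int_{\R^d}U\varphi^2\le C(d,s)\,\sup_{x,\rho}\rho^2\Big(\fint_{B_\rho(x)}U^s\Big)^{1/s}\int_{\R^d}|\nabla\varphi|^2 .
\end{equation}

\begin{lemma}\label{FP}
Suppose that $\rho^{q-d}\int_{\Om\cap B_\rho(x)}|b|^q\le\delta$ for all $x\in\ov\Om$ and $\rho\le r_1$. Then, for all $\varphi\in H^1(\Om)$,
\[
\int_\Om|b|^2\varphi^2\le C_6\,\delta^{2/q}\int_\Om|\nabla\varphi|^2+C\int_\Om\varphi^2,
\]
where $C_6$ depends only on $d,q$, and $C$ depends on $d,q,\Om,r_1,\delta$.
\end{lemma}

\begin{proof}
Reflecting across $\p\Om$ in a thin collar and cutting off, we extend $\varphi$ to $\tilde\varphi\in H^1(\R^d)$ with $\int|\nabla\tilde\varphi|^2\le4\int_\Om|\nabla\varphi|^2+C\int_\Om\varphi^2$. Cover $\ov\Om$ by finitely many balls $B^j$ of radius $r_1/2$ centered in $\ov\Om$. Take $\chi_j\in C_c^\infty(B^j)$ with $\sum_j\chi_j^2\le1$, and with equality on $\Om$.

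Let $s:=\min\{q,d\}/2>1$ and $U_j:=|b|^2\one_{\Om\cap B^j}$. The supremum in \eqref{FPRd} for $U_j$ is at most $C(d,q)\delta^{2/q}$. For $\rho\le r_1/2$ this follows from H\"older's inequality, since a ball of radius $\rho$ meeting $\Om$ lies in a ball of radius $2\rho$ centered in $\Om$. For larger $\rho$ it follows from $2-d/s\le0$. We apply \eqref{FPRd} to $U_j$ and $\chi_j\tilde\varphi$, and sum over $j$ using
\[
\sum_j|\nabla(\chi_j\tilde\varphi)|^2\le2|\nabla\tilde\varphi|^2+C\tilde\varphi^2 .
\]
The extension also satisfies $\int\tilde\varphi^2\le C\int_\Om\varphi^2$, and the result follows.
\end{proof}

\begin{lemma}\label{weight}
Let $N>0$. There are $\tau_0>0$ and $C$, depending only on $\Om$ and $N$, with the following property. For $x_0\in\Om$, let $\tau:=\operatorname{dist}(x_0,\p\Om)$ and set
\[
\zeta(x):=\begin{cases}|x-x_0|^{-N}&\text{if }\tau\ge\tau_0,\\ |x-x_0|^{-N}+|x-x_0^*|^{-N}&\text{if }\tau<\tau_0,\end{cases}
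\]
where $x_0^*\notin\ov\Om$ is the mirror image of $x_0$ across $\p\Om$. Then $|\p_n\zeta|\le C\zeta$ on $\p\Om$.
\end{lemma}

\begin{proof}
The first case is clear. In the second, write $x_0=y-\tau n(y)$ and $x_0^*=y+\tau n(y)$ with $y\in\p\Om$. For $x\in\p\Om$ let
\[
r:=|x-x_0|,\qquad r_*:=|x-x_0^*|,\qquad R^2:=|x-y|^2+\tau^2 .
\]
Since $\p\Om$ is smooth, $|(x-y)\cdot n(y)|+|(x-y)\cdot n(x)|\le C|x-y|^2$. Hence $r^2$ and $r_*^2$ differ from $R^2$ by at most $C\tau R^2$. For small $\tau_0$, both $r$ and $r_*$ lie in $[R/2,2R]$, and $|r-r_*|\le C\tau R$. Therefore both terms in
\[
-\frac1N\p_n\zeta=(x-y)\cdot n(x)\,\big(r^{-N-2}+r_*^{-N-2}\big)+\tau\,n(y)\cdot n(x)\,\big(r^{-N-2}-r_*^{-N-2}\big)
\]
are bounded by $CR^{-N}\le C\zeta$.
\end{proof}

\end{document}
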